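# Coherent states near a normally hyperbolic manifold: a short proof of the long-time expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taboada showed that a coherent state evolving near a normally hyperbolic manifold becomes a WKB state in the unstable directions and remains a squeezed state in the central ones, up to the Ehrenfest time and, after a cutoff, beyond it. We give a short proof, to all orders and on the full time ranges. In suitable moving coordinates, each step of the evolution is an explicit unitary operator times an operator whose symbol can simply be Taylor expanded. Some bounds in the original statements need correction, as we show by examples. For the result with a cutoff, we make explicit a uniformity assumption at infinity that the original proof uses tacitly.

## 1. Introduction

An evolved coherent state has an expansion in squeezed Gaussian states. This was proved by Hagedorn [H] for bounded times, and by Combescure–Robert [CR] and Hagedorn–Joye [HJ] up to a third of the Ehrenfest time. Schubert, Vallejos and Toscano [SVT] studied the later transition to a WKB state. Guillemin, Uribe and Wang [GUW] developed a bounded-time calculus of states carried by isotropic manifolds.

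The best result in the normally hyperbolic setting is Taboada's [T, Theorems 1 and 2], and I know of no other proof of it. That proof uses two propagation calculi. The first, adapted from Vacossin [V], runs until time $\epsilon|\log h|$. The state is then converted to a second class and propagated by stationary phase in the transverse variables, combined with a Gaussian expansion in the central ones. Each calculus has its own remainder estimates and its own iteration.

The proof below uses one expansion from time zero. Two points are new.

1. We straighten an unstable disc and also trivialize the central linearized dynamics along it. The leading quantum evolution becomes a tensor product of a metaplectic operator and a change of variables (Lemma 3).
2. What remains of each step is $\operatorname{Op}(ae^{iq/h})$, where $q/h=O(h^c)$ on the packet, *even at the first step*. A pointwise Taylor estimate replaces it by a differential operator (Lemma 4).

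No matching argument, Morse lemma, exotic stationary phase expansion or weighted Sobolev estimate is needed. We also obtain adapted charts in which the central covariance is constant.

The ansatz and the operator $\mathcal T_\theta$ below come from [T], but no result of [T] is used. Other borrowed ideas are the graph transform [HPS], its use in iterated WKB constructions [NZ], normal forms along an orbit [Fa], the factorization of maps preserving an isotropic plane [GUW], and holonomies of fibre-bunched cocycles [BGV, KS].

## 2. Statement

### Setting

Let $p\in\mathsf S(m)$ be real, where $m$ is an order function, and suppose its Hamiltonian flow $\Phi^t$ is complete. Let $P$ be a self-adjoint realization of $p^w$, and put $U(t)=e^{-itP/h}$.

As in [T], $K=K^{2\delta}\subset\{|p|\le2\delta\}$ is a compact invariant symplectic submanifold of dimension $2d_\parallel$, with boundary in $\{|p|=2\delta\}$. Put $K^\delta=K\cap\{|p|\le\delta\}$. Over $K$ there is a continuous invariant splitting $TK\oplus E^u\oplus E^s$, with $\dim E^{u,s}=d_\perp=d-d_\parallel$.

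Let $\nu$ be the supremum of the uniform exponential contraction rates over $K^\delta$, for $E^s$ in forward time and $E^u$ in backward time. Put
$$\sigma_t=\sup_{K^\delta}\|d\Phi^t|_{TK}\|,\qquad \lambda=\lim_{t\to\infty}\frac{\log\sigma_t}t,\qquad \Lambda=\lim_{t\to\infty}\frac1t\log\sup_{K^\delta}\|d\Phi^t\|.$$
Submultiplicativity gives $\sigma_t\ge e^{\lambda t}$. We assume $\nu>2\lambda$, whereas [T] assumes $\nu>3\lambda$. The local strong unstable leaves $W^u(w)$ are uniformly smooth and tangent to $E^u$ [HPS]. They are isotropic, since their tangent vectors contract in backward time.

We use the coordinates
$$y,\eta\in\mathbb R^{d_\perp},\qquad z=(x,\xi)\in\mathbb R^{2d_\parallel},\qquad v=(z,\eta),\qquad Y=\{v=0\}.$$
A symplectic chart near $w\in K^\delta$ is *adapted to $K$* if it sends $K$ to $\{y=\eta=0\}$ and $E^u_w$ to a graph over $Y$. It is *adapted to $w$* if it also sends $w$ to $0$, $W^u(w)$ to $Y$, and $E^s_w$ to the $\eta$-space. Charts and their quantizations range over bounded families: the domains contain a fixed ball about $w$, and all derivatives and the slope of the graph are bounded.

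Fix $\epsilon>0$. Let $\tilde\rho\in K^\delta$, $\rho\in\mathbb R^{2d}$ and $d_0=|\rho-\tilde\rho|$. Assume
$$\epsilon|\log h|\le t\le\epsilon^{-1}|\log h|,\qquad (h^{1/6}+d_0)e^{\lambda t}\le h^\epsilon. \tag{1}$$
Let $\kappa_{\rm in},\kappa_{\rm out}$ be adapted to $K$ at $\tilde\rho$ and $\Phi^t\tilde\rho$, and quantized by Fourier integral operators $\mathcal U_{\rm in},\mathcal U_{\rm out}$. With $\varphi_w$ the standard coherent state at $w$, we study
$$\psi_t=\mathcal U_{\rm out}\,\chi^w\,U(t)\,\mathcal U_{\rm in}^*\,\varphi_{\kappa_{\rm in}(\rho)}$$
in two cases.

**Case A.** Here $\rho=\tilde\rho$, $\chi=1$, $h^{1/2}e^{\Lambda t}\le h^\epsilon$, and $\kappa_{\rm out}$ is adapted to $\Phi^t\rho$. Put
$$\mu=h^{1/2}e^{3\lambda t}+h^{1/2}e^{(\lambda+\Lambda-\nu)t}.$$

**Case B.** Here $\chi\in C_c^\infty$ is supported within distance $\epsilon_1$ of $K$, where $\epsilon_1>0$ is small and independent of $\epsilon$. We assume:

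- **(G1)** Every bounded trajectory in $\{|p|<2\delta\}$ lies in $K$.
- **(G2)** There are $G\in C^\infty$ and a bounded neighbourhood $\mathcal N$ of $K$ with $H_pG\ge1$ on $\{|p|<2\delta\}\setminus\mathcal N$.
- **(G3)** Within $\{|p|\le7\delta/4\}$, all derivatives of $p$ are bounded, and $\nabla G$ is polynomially bounded on each slab $\{|G|\le c\}$.

Put
$$\mu=h^{1/2}e^{3\lambda t}+(d_0+h^{1/2})^{(\nu-\lambda)/\Lambda}+e^{(\lambda-\nu)t}.$$

In both cases $h^{1/2}\le\mu\le h^c$ for some $c>0$ and all small $h$.

We write $A\lesssim B$ if $A\le C_\iota h^{-\iota}B$ for every $\iota>0$. We write $\tilde O(B)$ for a function whose $L^2$ norm is $\lesssim B$. Thus $|\log h|\lesssim1$ and $\sigma_t\lesssim e^{\lambda t}$. Constants may depend on $\epsilon$ and on orders of expansion and differentiation. They are uniform in $h,t,\rho,\tilde\rho$, the charts and all step indices.

Let $\theta=(\bar x,\bar\xi,\bar\eta)$ be a function of $y$ on a disc. Its graph is isotropic exactly when
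$$\bar\eta=\nabla\phi+\tfrac12(\bar x\cdot\nabla\bar\xi-\bar\xi\cdot\nabla\bar x)$$
for some real $\phi$, which we normalize by $\phi(0)=0$. Define
$$\mathcal T_\theta u(x,y)=e^{\frac ih(\phi(y)+\bar\xi(y)\cdot(x-\bar x(y)/2))}\,u(x-\bar x(y),y).$$
Let $\mathcal M(S)$ be the metaplectic operator in $x$ associated with a symplectic matrix $S$. Finally, put
$$\varphi^\gamma(x)=(\pi h)^{-d_\parallel/4}(x/\sqrt h)^\gamma e^{-|x|^2/2h},\qquad J_t=|\det d\Phi^t|_{E^u_{\tilde\rho}}|,$$
$$\ell(t)=\min(1,h^{1/2}e^{\nu t}),\qquad \mathsf A_\gamma=\mu^{\lceil|\gamma|/3\rceil}h^{-d_\perp/4}J_t^{-1/2}.$$

### Results

**Theorem.** *In either case, for small $h$, there are an isotropic graph $\theta$ over a disc in $Y$, a symplectic matrix function $S(y)$, and smooth amplitudes $u_\gamma(y)$ compactly supported in that disc, such that for every $N\ge0$*
$$\psi_t=\mathcal T_\theta\sum_{|\gamma|\le3N}u_\gamma(y)\,\mathcal M(S(y))\varphi^\gamma(x)+\tilde O(\mu^{N+1}). \tag{2}$$
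*Moreover:*

1. *$|\partial^\alpha\theta|\le C_\alpha$ and $\|\partial^\alpha S\|\le C_\alpha\sigma_t$.*
2. *The $u_\gamma$ are supported in one set of volume $\lesssim h^{d_\perp/2}J_t$ and diameter $\lesssim h^{1/2}e^{\Lambda t}$.*
3. *$|\partial^\alpha u_\gamma|\lesssim\mathsf A_\gamma\,\ell(t)^{-|\alpha|}$, and $|u_0|\le C\mathsf A_0$.*
4. *The discs $\mathcal I_t=\kappa_{\rm out}^{-1}(\operatorname{graph}\theta)$ satisfy $\mathcal I_t\subset\Phi^{t-s}(\mathcal I_s)$ for $s\le t$.*
5. *In case A, $\theta=0$ and $\mathcal T_\theta=I$. There is also a bounded family of charts $\kappa_{\rm out}$, adapted to $\Phi^t\rho$, for which $S$ is constant.*

Form (2) is the one used in [T, Definition 4]. The theorems of [T] are stated with a complex symmetric matrix $\Gamma(y)$, with $\operatorname{Im}\Gamma>0$, and the functions
$$e_\gamma=(\pi h)^{-d_\parallel/4}(\det\operatorname{Im}\Gamma)^{1/4}\,\tilde x^\gamma\, e^{ix\cdot\Gamma x/2h},\qquad \tilde x=h^{-1/2}(\operatorname{Im}\Gamma)^{1/2}x.$$

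**Corollary.** *Expansion (2) also holds with summands $\tilde u_\gamma(y)e_\gamma(x,y)$. The supports satisfy item 2, $|\tilde u_0|\le C\mathsf A_0$, and*
$$\|(\pm\operatorname{Im}(\Gamma^{\pm1}))^{-1/2}\|\le C\sigma_t,\qquad \|\partial^\alpha(\Gamma^{\pm1})\|\le C_\alpha\sigma_t^{2+2|\alpha|},$$
$$|\partial^\alpha\tilde u_\gamma|+\sup_y\|\partial_y^\alpha(\tilde u_\gamma e_\gamma)\|_{L^2_x}\lesssim\mathsf A_\gamma\max(\ell(t)^{-1},\sigma_t^2)^{|\alpha|}.$$
*In the charts of item 5, $\Gamma$ is constant and the maximum can be replaced by $\ell(t)^{-1}$.*

### Comparison with the printed statements

After decreasing $\epsilon$, case A contains the range of [T, Theorem 1], since there $\Lambda\ge\nu>3\lambda$. Case B contains the range of [T, Theorem 2]: $d_0\le h^\tau$ and $t\le(\min(\tau,1/6)/\lambda-\epsilon)|\log h|$, or any logarithmic time if $\lambda=0$. Up to arbitrarily small powers of $h$, our two derivative costs are the $h^{-\delta_t}$ and $h^{-\tilde\delta_t}$ of [T]. Apart from normalizations, there are three differences.

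- **Size of the corrections.** In [T] the term of degree $|\gamma|$ is assigned the size $(h^{1/2}\sigma_t^3)^{|\gamma|}$. This is false (Section 8, examples (a) and (b)). Order $k$ needs degrees up to $3k$, and unequal unstable rates enlarge the small parameter. Since $\mu\le h^c$, finitely many terms of (2) achieve each printed remainder $O(h^{N/2}\sigma_t^{3N})$.
- **Derivatives in the $\Gamma$ form.** The printed bounds are $C|\log h|^{|\alpha|}\sigma_t^2$ for $\partial^\alpha(\Gamma^{\pm1})$, and a cost $h^{-\delta_t}$ per derivative of $\tilde u_\gamma$. We obtain them in the charts of item 5. We also obtain them in all charts if $\lambda=0$, where [T] replaces $\sigma_t$ by a small exponential. In general adapted charts they are false (example (c)).
- **Infinity.** Condition (G3) is not printed in [T]. However, [T, §5.1] treats noncompactly supported cutoffs of $p$ and of the escape function as bounded pseudodifferential operators obeying Egorov's theorem, which presupposes such control. Condition (G3) holds if cutoffs of these functions lie in $\mathsf S(1)$, and it also allows $G=x\cdot\xi$ in potential scattering. I do not claim case B without it. It is used only in Section 6, and case A does not need it.

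## 3. Standard facts

An FIO means a compactly microlocalized semiclassical Fourier integral operator of order zero associated with a local symplectomorphism. We use the following bounded-time facts, which are uniform on bounded families. See [Z, Chapters 4, 10, 11], [DZ, §2] and [Fo, Chapter 4].

Write $X=(x,y)$ and $\Xi=(\xi,\eta)$. With $\hat u$ the unitary semiclassical Fourier transform, put
$$\operatorname{Op}(b)u(X)=(2\pi h)^{-d/2}\int e^{iX\cdot\Xi/h}b(X,\Xi)\hat u(\Xi)\,d\Xi .$$

**(F1)** FIOs are bounded on $L^2$ and closed under composition and adjoints. Microlocally on compact sets, $U(s)$ is an FIO associated with $\Phi^s$ for bounded $s$.

**(F2)** Suppose $\Psi$ has generating function $X\cdot\Xi+q$, that is, $\Psi(X+\partial_\Xi q,\Xi)=(X,\Xi+\partial_Xq)$. Then its FIOs have the form $\operatorname{Op}(ae^{iq/h})+O(h^\infty)$, with $a$ bounded in $C_c^\infty$. Where the operator is microlocally unitary, $|a|^2=|\det(I+\partial_X\partial_\Xi q)|+O(h)$.

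**(F3)** Let $\mathsf S_\omega$ be the class of symbols with $|\partial^\alpha b|\le C_\alpha h^{-\omega|\alpha|}$. Say that $u$, with $\|u\|\le h^{-C}$, *lives on* $A$ if $u=b^wu+O(h^\infty)$ for some $b\in\mathsf S_\omega$ supported in $A$, with $\omega<1/2$. An FIO associated with $\Psi$ then sends $u$ to a state living on the $h^{\omega'}$-neighbourhood of $\Psi(A)$, for every $\omega'<1/2$.

**(F4)** For $\hat z=(x,hD_x)$ we have $\mathcal M(S)^{-1}\hat z\,\mathcal M(S)=S\hat z$. For a smooth family $H(y)$, with the sign of $\mathcal M$ chosen continuously,
$$\mathcal M(H)^{-1}\,hD_{y_i}\,\mathcal M(H)=hD_{y_i}+Q_i^w. \tag{3}$$
Here $Q_i(y,z)$ is a quadratic form in $z$ whose coefficients are linear in $H^{-1}\partial_iH$.

The operators $\mathcal T_\theta$ and $\mathcal M(H(y))$ are unitary and commute with functions of $y$. Both are microlocally FIOs. For $\mathcal T_\theta$ this is clear from its formula. For $\mathcal M(H(y))$, factor out $\mathcal M(H(y_*))$ near a given $y_*$; the other factor is an oscillatory integral with a quadratic phase depending smoothly on $y$. Their canonical transformations are
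$$\tau_\theta(y,z,\eta)=\big(y,\ z+(\bar x,\bar\xi),\ \eta+\bar\eta+x\cdot\nabla\bar\xi-\xi\cdot\nabla\bar x\big),$$
$$\tau_H(y,z,\eta)=\big(y,\ H(y)z,\ \eta+Q(y,z)\big).$$

## 4. The classical normal form

**Lemma 1.** *Suppose $\|A_{j-1}\cdots A_i\|\le C_0e^{a(j-i)}$ for all $i\le j$, and $s=\sum_l\|A'_l-A_l\|\le C_0$. Then*
$$\|A'_{j-1}\cdots A'_i-A_{j-1}\cdots A_i\|\le Cs\,e^{a(j-i)}.$$
*The same holds for products in the opposite order.*

*Proof.* Expand in the differences $A'_l-A_l$. The terms containing $k\ge1$ differences contribute at most $C_0e^{a(j-i)}(C_0e^{-a}s)^k/k!$. ∎

### Charts along the orbit

Fix a large time step $T$. Put $n=\lfloor t/T\rfloor$, $t_j=jT$ for $j\le n$, and $t_{n+1}=t$.

Invariance of the symplectic form and $\nu>\lambda$ imply that $E^u$ and $E^s$ are isotropic and symplectically orthogonal to $TK$. So there are uniformly bounded symplectic charts $\kappa_j$, $0\le j\le n$, centred at $\Phi^{t_j}\tilde\rho$, whose differentials send $E^u,TK,E^s$ to the $y$-, $z$- and $\eta$-spaces. We choose them as follows.

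- For $1\le j\le n$, the chart $\kappa_j$ is affine and $\mathcal U_j$ is its exact unitary quantization.
- The chart $\kappa_0$ is $\kappa_{\rm in}$ followed by a translation and a linear symplectic map of $(y,\eta)$. The operator $\mathcal U_0$ is $\mathcal U_{\rm in}$ followed by their exact quantizations.

Put $\kappa_{n+1}=\kappa_{\rm out}$ and $F_j=\kappa_{j+1}\Phi^{t_{j+1}-t_j}\kappa_j^{-1}$. The $F_j$ are bounded in $C^\infty$ on a fixed ball. For $j<n$, we have $F_j(0)=0$ and $dF_j(0)=B_j\oplus A_j$ in the variables $(y,v)$. Choose $T$ so that
$$(1+\|A_j\|)\|B_j^{-1}\|\le\tfrac14 .$$

Let $D=\{|y|\le r\}$, with $r$ small and fixed, and write $\kappa_0(\rho)=(y_\rho,v_\rho)$. In case A, let $\theta_0$ parametrize $\kappa_0(W^u(\rho))$ over $D$, so that $\theta_0=O(|y|^2)$. In case B, let $\theta_0\equiv v_\rho$. Both graphs are isotropic.

**Lemma 2.** *There are isotropic graphs $\theta_j$ over discs $D_j$, and embeddings $f_j$ of $D$ with $f_j(D)\supset D_{j+1}$, such that*
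$$F_j(y,\theta_j(y))=(f_j(y),\theta_{j+1}(f_j(y)))\quad\text{when }f_j(y)\in D_{j+1}. \tag{4}$$
*Here $D_j=D$ for $j\le n$, and $D_{n+1}=f_n(D)$. The maps $\theta_j$ and $f_j^{\pm1}$ are bounded in $C^\infty$, and*
$$|\theta_j(0)|+\|d\theta_j(0)\|+|f_j(0)|\lesssim d_0e^{\lambda t_j}\le h^\epsilon\qquad(j\le n). \tag{5}$$
*The backward maps $g_{ij}=f_i^{-1}\circ\dots\circ f_{j-1}^{-1}$ on $D_j$ satisfy, for all $\nu'<\nu$ and $\alpha\ne0$,*
$$|\partial^\alpha g_{ij}|\le C_{\alpha,\nu'}e^{-\nu'(t_j-t_i)},\qquad |g_{ij}(0)|\lesssim h^\epsilon,\qquad|\det dg_{0j}|\asymp J_{t_j}^{-1}, \tag{6}$$
$$|y-y'|\lesssim e^{\Lambda t_j}|g_{0j}(y)-g_{0j}(y')|,\qquad |y|\lesssim e^{\Lambda t_j}(|g_{0j}(y)|+d_0). \tag{7}$$

*Proof.* *The graphs.* Let $j<n$. Assume inductively that $\|d\theta_l\|\le1$ and $|\theta_l(0)|\le h^{\epsilon/2}$ for $l\le j$. The map $f_j(y)=F_j^y(y,\theta_j(y))$ satisfies $df_j=B_j+O(r)$ and $f_j(0)=O(|\theta_j(0)|^2)$. By the contraction principle it is injective and covers $D$, with $\|df_j^{-1}\|\le\frac32\|B_j^{-1}\|$. Thus (4) defines $\theta_{j+1}$, and its graph is isotropic.

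Differentiating (4) $k$ times gives
$$d^k\theta_{j+1}[df_j,\dots,df_j]=(A_j+O(r))\,d^k\theta_j+\mathcal R_k.$$
Here $\mathcal R_1=O(r)$, and for $k\ge2$ the term $\mathcal R_k$ is bounded in terms of lower derivatives of $\theta_j,\theta_{j+1}$. Hence
$$\|d^k\theta_{j+1}\|_\infty\le\tfrac12\|d^k\theta_j\|_\infty+\|\mathcal R_k\|_\infty.$$
The slopes therefore stay $O(r)$, and induction on $k$ bounds all derivatives.

Evaluating (4) and its first derivative at $f_j^{-1}(0)=O(|\theta_j(0)|^2)$ gives
$$\theta_{j+1}(0)=A_j\theta_j(0)+O(|\theta_j(0)|^2),\qquad \|d\theta_{j+1}(0)\|\le\tfrac12\|d\theta_j(0)\|+C|\theta_j(0)|.$$
Since $nh^{\epsilon/2}\to0$, Lemma 1 yields (5) and closes the induction.

At the last step, $df_n$ is within $O(r)$ of a matrix with bounded inverse, because $\kappa_{\rm out}$ is adapted to $K$. So (4) also defines $\theta_{n+1}$. This single step affects only the constants below.

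*The backward maps.* For $y\in D_j$ put $y_l=g_{lj}(y)$ and $w_l=(y_l,\theta_l(y_l))$. For $l<n$ we have $|y_l|\le\frac12|y_{l+1}|+C|f_l(0)|$. By (5), this gives the bound on $g_{ij}(0)$ and
$$\sum_{l<j}|w_l|\le C.$$
As $df_l(y_l)=B_l+O(|w_l|)$, the determinant estimate follows. Lemma 1 gives the first bound in (6) for $|\alpha|=1$.

Inductively, the factors of $dg_{ij}=\prod_l df_l(y_l)^{-1}$ are bounded in $C^k$. Differentiating the product $k$ times gives at most $(j-i)^k$ terms. Each has at most $k$ differentiated factors and $k+1$ undifferentiated blocks, and the first-order bound applies to the blocks. Decreasing $\nu'$ slightly absorbs $(j-i)^k$. This proves (6).

Finally,
$$F_l(w)-F_l(w')=\big(dF_l(0)+O(|w|+|w'|)\big)(w-w').$$
Apply Lemma 1 to two orbits as above, and then to one such orbit and the zero orbit. This gives (7). ∎

Fix a ball $D'\subset\frac14D$ centred at $0$, so small that $f_j(2D')\subset\frac12D$ for $j<n$.

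**Lemma 3 (normal form).** *There are symplectic matrices $S_j$ with $\|S_j\|\le C\sigma_{t_j}$, and symplectic matrix functions $H_j$ bounded in $C^\infty(D_j)$, with $S_0=H_0=H_j(0)=I$, for which the following holds. Put $W_j=\tau_{\theta_j}\tau_{H_j}$. On a fixed neighbourhood of $D'\times\{0\}$,*
$$W_{j+1}^{-1}F_jW_j=L_j\Psi_j,\qquad L_j(y,z,\eta)=\big(f_j(y),\,S_{j+1}S_j^{-1}z,\,df_j(y)^{-\top}\eta\big).$$
*The map $\Psi_j$ fixes $Y$ pointwise and has a generating function $X\cdot\Xi+q_j$. Both $L_j$ and $q_j$ are bounded in $C^\infty$, and*
$$q_j=\sum_{a,b}c_{ab}(y)\,v_a\eta_b+O(|v|^3),\qquad |c_{ab}(y)|\lesssim|y|+d_0e^{\lambda t_j}. \tag{8}$$
*For $j=n$ in case B, the $c_{ab}$ are only claimed to be bounded.*

*Proof.* *Straightening.* The map $F_j'=\tau_{\theta_{j+1}}^{-1}F_j\tau_{\theta_j}$ sends $(y,0)$ to $(f_j(y),0)$. Along $Y$, its differential preserves $Y$ and the symplectic orthogonal $\{\eta=0\}$ of $Y$. In the order $(y,z,\eta)$ it therefore has the form
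$$dF'_j(y,0)=\begin{pmatrix}df_j&*&*\\0&\Sigma_j(y)&*\\0&0&df_j^{-\top}\end{pmatrix}, \tag{9}$$
with $\Sigma_j$ symplectic. By (5) and the formula for $\tau_\theta$, this matrix differs from the block diagonal matrix $dF_j(0)$ by $\lesssim|y|+d_0e^{\lambda t_j}$ when $j<n$. In case A the same holds for $j=n$, since $\kappa_{\rm out}$ is adapted to the point and $\theta_{n+1}=0$.

*Making $\Sigma_j$ constant.* Define
$$\mathbf S_j(y)=\Sigma_{j-1}(g_{j-1,j}(y))\cdots\Sigma_0(g_{0j}(y)),\qquad S_j=\mathbf S_j(0),\qquad H_j=\mathbf S_jS_j^{-1}.$$
By (6), for $l<n$ the matrix $\Sigma_l^0=\Sigma_l(g_{lj}(0))$ differs from the central block of $dF_l(0)$ by $\lesssim h^\epsilon$. Lemma 1 gives
$$\|S_j\|\le C\sigma_{t_j}+Ch^{\epsilon/2}e^{\lambda t_j}\le C'\sigma_{t_j}.$$
It also gives $\|P_l^{\pm1}\|\le Ce^{\lambda'(t_j-t_l)}$ for $P_l=\Sigma_{j-1}^0\cdots\Sigma_{l+1}^0$ and any $\lambda'>\lambda$, since a symplectic matrix and its inverse have equal norms.

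Write $\Sigma_l(g_{lj}(y))=(I+E_l(y))\Sigma_l^0$. By (6), $\|E_l\|_{C^k}\le C_ke^{-\nu'(t_j-t_l)}$. Moving the constant factors to the right gives
$$H_j=(I+P_{j-1}E_{j-1}P_{j-1}^{-1})\cdots(I+P_0E_0P_0^{-1}).$$
Choose $\nu'>2\lambda'$. Then $\sum_l\|P_lE_lP_l^{-1}\|_{C^k}\le C_k$, so $H_j$ is bounded in $C^\infty$.

Along $Y$ we have $d\tau_H=I\oplus H\oplus I$. So the differential of $W_{j+1}^{-1}F_jW_j$ still has the form (9), with the same bounds on the starred blocks. Since $\mathbf S_{j+1}\circ f_j=\Sigma_j\mathbf S_j$, its middle block is
$$H_{j+1}(f_j(y))^{-1}\,\Sigma_j(y)\,H_j(y)=S_{j+1}S_j^{-1},$$
which is constant and bounded.

*The generating function.* It follows that $\Psi_j$ fixes $Y$ pointwise, and that $d\Psi_j$ is block upper triangular there with identity diagonal blocks. Write $\Psi_j(X,\Xi)=(X',\Xi')$. The map $(X,\Xi)\mapsto(X',\Xi)$ fixes $Y$ and has unipotent differential along it. It is therefore a diffeomorphism on a fixed neighbourhood of $D'\times\{0\}$. So $q_j$ exists, and we may take $q_j=0$ and $dq_j=0$ on $Y$.

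Linearize the relation in (F2) on vectors with zero $\eta$-component. As the middle block is $I$, we get $\partial_z^2q_j=0$ on $Y$. The remaining Hessian entries are $O(\|d\Psi_j-I\|)$, which proves (8). ∎

## 5. Proof of the theorem

Put $\mathcal W_j=\mathcal T_{\theta_j}\mathcal M(H_j(y))$ and $V_j=\mathcal U_j^*\mathcal W_j$. Quantize $L_j$ exactly by
$$(\hat L_ju)(\cdot,y)=|\det d(f_j^{-1})(y)|^{1/2}\,\mathcal M(S_{j+1})\mathcal M(S_j)^{-1}u(\cdot,f_j^{-1}(y)).$$
By (F1)–(F3) and Lemma 3, on states living near $D'\times\{0\}$ we have, modulo $O(h^\infty)$,
$$\begin{aligned}U(T)V_j&=V_{j+1}\hat L_j\operatorname{Op}(a_je^{iq_j/h})\qquad(j<n),\\ \mathcal U_{\rm out}\chi^wU(t-t_n)V_n&=\mathcal W_{n+1}\hat L_n\operatorname{Op}(a_ne^{iq_n/h}).\end{aligned} \tag{10}$$
The $a_j$ are bounded in $C_c^\infty$. By (8), $\partial_X\partial_\Xi q_j$ is nilpotent on $Y$. So (F2) gives
$$|a_j(y,0)|=1+O(h)\qquad(y\in D',\ 0<j<n). \tag{11}$$

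### The class of states

Fix $\beta\in C_c^\infty(D';[0,1])$ equal to $1$ on $\frac12D'$. Define
$$\Omega_0=\{|y-y_\rho|\le h^{1/2}|\log h|\},\qquad\Omega_{j+1}=f_j(\Omega_j\cap\operatorname{supp}\beta).$$
We use three scales: the central width, the scale of variation in $y$, and the extent in $y$. They are
$$\zeta_j=h^{1/2}e^{\lambda t_j},\qquad \ell_j=\ell(t_j),\qquad R_j=\min\big(1,(d_0+h^{1/2})e^{\Lambda t_j}\big).$$
By (7), $|y|\lesssim R_j$ on $\Omega_j$. We have $h/\ell_j\le\zeta_j\le R_j$ and $\ell_j\le R_j$. The parameter $\mu$ was chosen so that
$$\zeta_j\le\mu,\qquad \zeta_j^3/h\le\mu,\qquad R_j\zeta_j/\ell_j=R_j\max(\zeta_j,e^{(\lambda-\nu)t_j})\le\mu. \tag{12}$$
For the last inequality in case B, use $\min(1,s)\le s^{(\nu-\lambda)/\Lambda}$. In that case we also have $\zeta_n/\ell_n\le C\mu$.

The last inequality in (12) is the reason one expansion suffices. At early times $R_j$ is small, and at later times $\zeta_j/\ell_j$ is small.

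Let $\mathcal E_j^k$ consist of the families of functions
$$\mu^kh^{-d_\perp/4}|\det dg_{0j}(y)|^{1/2}\sum_{|\gamma|\le3k}c_\gamma(y)\,\mathcal M(S_j)\varphi^\gamma(x) \tag{13}$$
with $\operatorname{supp}c_\gamma\subset\Omega_j$ and $|\partial^\alpha c_\gamma|\lesssim\ell_j^{-|\alpha|}$. Changing variables by $g_{0j}$ shows that these functions are $\tilde O(\mu^k)$.

The following operations preserve the form (13), apart from the degree. Each multiplies the coefficient bounds by the stated cost.

- Each component of $x$ or $hD_x$ costs $\zeta_j$ and raises the degree by at most one. This follows from (F4) and $\|S_j\|\lesssim e^{\lambda t_j}$.
- Each component of $hD_y$ costs $h/\ell_j$. Indeed, $\log|\det dg_{0j}|$ is a sum of $O(|\log h|)$ functions bounded in $C^\infty$.
- A function of $y$ bounded in $C^\infty$ costs $1$. If it is also $\lesssim R_j$ on $\Omega_j$, it costs $R_j$, because $1\le R_j\ell_j^{-|\alpha|}$ for $\alpha\ne0$.

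### One step

Let $a_j^{(m)}$ and $q_j^{(m)}$ be the Taylor terms of degree $m$ in $v$. Assign order $m$ to $a_j^{(m)}$, and order $\max(1,m-2)$ to $q_j^{(m)}/h$ for $m\ge2$. Let $b_{j,k}$ collect the products of total order $k$ in the formal expansion of $a_je^{iq_j/h}$.

Then $b_{j,k}$ is a polynomial in $v$ of degree at most $3k$, and $b_{j,0}=a_j(y,0)$. In particular, $\operatorname{Op}(b_{j,k})$ is a differential operator.

**Lemma 4.** *Let $u\in\mathcal E_j^l$ be supported over $D'$. Then $\operatorname{Op}(b_{j,k})u\in\mathcal E_j^{l+k}$, and for every $N$*
$$\operatorname{Op}(a_je^{iq_j/h})u=\sum_{k<N}\operatorname{Op}(b_{j,k})u+\tilde O(\mu^{l+N}).$$

*Proof.* The quantization of a monomial in $v$ is a product of the operations above, so their costs multiply. By (8) and (12):

- $a_j^{(m)}$ costs $\zeta_j^m\le\mu^m$;
- $q_j^{(m)}/h$ costs $\zeta_j^m/h\le\mu^{m-2}$ for $m\ge3$;
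- $q_j^{(2)}/h$ costs $R_j\zeta_j/\ell_j\le\mu$, or $\zeta_n/\ell_n\le C\mu$ at the last step of case B.

This proves the first assertion.

For the second, fix $\iota>0$ with $h^{-4\iota}\mu\le h^{c/2}$. Consider the boxes
$$\mathcal B=\{|x|\le h^{-\iota}\zeta_j,\ \operatorname{dist}(y,\Omega_j\cap D')\le h^{-\iota}\zeta_j\},\qquad \mathcal B'=\{|\xi|\le h^{-\iota}\zeta_j,\ |\eta|\le h^{1-\iota}/\ell_j\}.$$
Apply the costs to arbitrarily high powers of $x$, $hD_x$ and $hD_y$. This shows that $u$ and each $\operatorname{Op}(b_{j,k})u$ are $O(h^\infty)$ in $L^2$ outside $\mathcal B$. It also shows that $\hat u$ is $O(h^\infty)$ outside $\mathcal B'$, in $L^2$ and $L^1$ with any polynomial weight.

The same holds with $\iota/2$ in place of $\iota$. So $u$ lives within $O(h^{-\iota/2}\zeta_j)$ of $(\Omega_j\cap D')\times\{0\}$. Since $\Psi_j$ fixes this set, (F3) shows that $\operatorname{Op}(a_je^{iq_j/h})u$ is also $O(h^\infty)$ outside $\mathcal B$.

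It remains to estimate the symbol on $\mathcal B\times\mathcal B'$. There the three costs listed above are pointwise bounds, up to a factor $h^{-4\iota}$ per order. In particular, $q_j/h=O(h^{c/2})$. Taylor's formula gives, for every $N'$,
$$\Big|a_je^{iq_j/h}-\sum_{k<N'}b_{j,k}\Big|\le C_{N'}h^{cN'/2}\quad\text{on }\mathcal B\times\mathcal B'.$$
Take absolute values in the integral defining $\operatorname{Op}$. The resulting error in $L^2(\mathcal B)$ is $O(h^{cN'/2-d})$. Choose $N'\ge N$ so large that this is $O(\mu^{l+N})$. By the first assertion, the terms with $N\le k<N'$ are $\tilde O(\mu^{l+N})$. ∎

### The initial state

By the choice of $\kappa_0$, the initial state is $\mathcal U_0^*$ applied to the phase-space translate by $(y_\rho,v_\rho)$ of
$$\varphi^0(x)\,h^{-d_\perp/4}\mathsf g(y/\sqrt h).$$
Here $\mathsf g$ belongs to a compact family of complex Gaussians. A smooth cutoff to $\Omega_0$ changes the state by $O(h^\infty)$.

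In case B, $\mathcal W_0^{-1}$ undoes the translation by $v_\rho$ and leaves an element of $\mathcal E_0^0$.

In case A there is no translation. Writing $\bar x,\bar\xi,\phi$ for the data of $\theta_0$, the operator $\mathcal W_0^{-1}$ multiplies the Gaussian by $\exp(\mathsf a\cdot x/\sqrt h+\mathsf b)$, where
$$\mathsf a=-\frac{\bar x+i\bar\xi}{\sqrt h},\qquad \mathsf b=-\frac{|\bar x|^2+i\bar x\cdot\bar\xi+2i\phi}{2h}.$$
Since $\theta_0=O(|y|^2)$ and $\phi=O(|y|^3)$, we have $|\partial^\alpha\mathsf a|+|\partial^\alpha\mathsf b|\lesssim h^{(1-|\alpha|)/2}$ on $\Omega_0$. So the $k$-th term of the exponential series gives an element of $\mathcal E_0^k$, and the Gaussian in $x$ controls the Taylor remainder.

In both cases we obtain $u_0^k\in\mathcal E_0^k$ with
$$\mathcal U_{\rm in}^*\varphi_{\kappa_{\rm in}(\rho)}=V_0\sum_{k<N}u_0^k+\tilde O(\mu^N). \tag{14}$$

### Iteration

Define
$$u_{j+1}^k=\sum_{m=0}^k\hat L_j\operatorname{Op}(b_{j,m})\,\beta u_j^{k-m}.$$
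We claim that $u_j^k\in\mathcal E_j^k$, uniformly in $j\le n+1$.

Let $\Pi_{ij}$ be the composition of the leading operators $\hat L_lb_{l,0}\beta$ for $i\le l<j$. On the coefficients in (13) it acts by
$$c_\gamma\longmapsto(c_\gamma\circ g_{ij})\prod_{l=i}^{j-1}(\beta b_{l,0})\circ g_{lj}. \tag{15}$$
The factors of the product are bounded in $C^\infty$. By (11), all but two have modulus at most $1+Ch$. So derivatives of order $|\alpha|$ of the product are $O(|\log h|^{|\alpha|})$.

Also $\ell_i^{-1}e^{-\nu(t_j-t_i)}\le\ell_j^{-1}$ and $\ell_j\le1$. The chain rule and (6) therefore give $|\partial^\alpha(c_\gamma\circ g_{ij})|\lesssim\ell_j^{-|\alpha|}$. Hence $\Pi_{ij}$ maps $\mathcal E_i^k$ to $\mathcal E_j^k$, uniformly in $i$ and $j$.

Now
$$u_j^k=\Pi_{0j}u_0^k+\sum_{i<j}\sum_{m=1}^k\Pi_{i+1,j}\,\hat L_i\operatorname{Op}(b_{i,m})\,\beta u_i^{k-m}.$$
There are $O(|\log h|)$ terms, so the claim follows from Lemma 4 by induction on $k$.

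Put $u_j^{<N}=\sum_{k<N}u_j^k$. Use (10), (14) and Lemma 4, and add the one-step errors using the unitarity of $U$. This gives
$$\psi_t=\mathcal W_{n+1}u_{n+1}^{<N}+\sum_{j=0}^n\mathcal U_{\rm out}\chi^wU(t-t_j)V_j(1-\beta)u_j^{<N}+\tilde O(\mu^N). \tag{16}$$
In case A the middle sum vanishes, because $R_j\le h^\epsilon$ implies $\Omega_j\subset\frac12D'$. In case B it is $O(h^\infty)$, by Lemma 5 below.

### Conclusion

Set $\theta=\theta_{n+1}$ and $S=H_{n+1}S_{n+1}$. Then $\mathcal W_{n+1}u_{n+1}^k$ has the form (2), with degrees at most $3k$ and amplitudes carrying the factor $\mu^k$. For each $\gamma$, sum these amplitudes over $k\le k(h)$, where $k(h)\to\infty$ sufficiently slowly. This is the usual asymptotic summation, valid because $\mu\le h^c$. It gives (2) with amplitudes independent of $N$.

Item 1 follows from Lemmas 2 and 3. Item 2 follows from (6) and (7), applied to $\Omega_{n+1}$. Item 3 follows from (6) and (13). The bound on $u_0$ has no loss because the product in (15) is bounded. Item 4 follows from (4), since the graphs $\theta_j$, $j\le n$, do not depend on $t$.

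In case A, $\theta=0$ because the discs lie in unstable leaves. Put $H=H_{n+1}$. Replacing $\kappa_{\rm out}$ by $\tau_H^{-1}\kappa_{\rm out}$, and $\mathcal U_{\rm out}$ microlocally by $\mathcal M(H(y))^{-1}\mathcal U_{\rm out}$, makes $S$ constant. It remains to check that this chart is adapted.

The map $F=\kappa_{\rm out}\Phi^t\kappa_0^{-1}\tau_{\theta_0}$ preserves $\{y=\eta=0\}$ near $0$. Along that set, its differential therefore preserves the symplectic complement $\{z=0\}$. Thus $\partial_yF^z(0,z,0)=0$, and so $\partial_y\partial_zF^z(0)=0$. By (9), $\partial_zF^z=S\circ F^y$ on $Y$. Hence $dH(0)=0$.

Since also $H(0)=I$, the map $\tau_H$ is the identity on both $\{y=0\}$ and $Y$. The new chart is therefore adapted, which proves item 5. ∎

## 6. Discarded pieces do not return

This section is needed only in case B.

**Lemma 5.** *If $\epsilon_1$ is small, each term of the middle sum in (16) is $O(h^\infty)$, uniformly.*

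*Proof.* *Location of the pieces.* The state $V_j(1-\beta)u_j^{<N}$ lives within $o(1)$ of the points $\kappa_j^{-1}(y,\theta_j(y))$ with $y\in\Omega_j\setminus\frac12D'$. These points have the following properties.

- They are at distance at least some fixed $c_1>0$ from $K$, since the graphs have small slope.
- They exist only if $t_j\ge c'|\log h|$ for some $c'>0$, since $|y|\lesssim R_j$.
- Their past orbits, for time $t_j$, stay in a fixed compact set $B$.
- Their energies are $p(\tilde\rho)+o(1)$.

As $h\to0$, they can therefore accumulate only on the compact set
$$Z=\{w:\ |p(w)|\le\delta,\ \operatorname{dist}(w,K)\ge c_1,\ \Phi^{-s}w\in B\text{ for all }s\ge0\}.$$

*Classical escape.* Put $c_0=\sup_{\mathcal N}G$. By (G2), a trajectory in the energy window that enters $\{G>c_0\}$ stays there, and $G\to+\infty$ along it. A forward trajectory that never enters this set must meet $\mathcal N$. Its later excursions from $\mathcal N$ last at most $\operatorname{osc}_{\mathcal N}G$, so it is bounded.

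By (G1), it follows that $G\to+\infty$ along every trajectory starting in $Z$. By compactness, there are a time $T_1$ and a compact neighbourhood $Z'$ of $Z$, disjoint from $K$, such that
$$\Phi^{T_1}(Z')\subset\{|p|<3\delta/2,\ G>c_0+2\}.$$
Choose $\epsilon_1$ so that the $2\epsilon_1$-neighbourhood of $K$ lies in $\mathcal N$ and misses $\bigcup_{0\le s\le T_1}\Phi^s(Z')$. For small $h$ the discarded states live on $Z'$. So (F3) proves the lemma when $t-t_j\le T_1$.

*Later times.* Let $Z_0$ be a compact neighbourhood of $\Phi^{T_1}(Z')$ inside the open set displayed above. Let $Z_{l+1}$ be the closed $h^{1/3}$-neighbourhood of $\Phi^1(Z_l)$. For $l\le\epsilon^{-1}|\log h|$, induction using (G3) shows that on $Z_l$
$$|w|\le C(1+l),\qquad |p|\le3\delta/2+Clh^{1/3},\qquad G\ge c_0+2-lh^{1/4}.$$
Indeed, the flow has bounded speed there, preserves $p$ and increases $G$. A displacement of length $h^{1/3}$ lowers $\min(G,c_0+2)$ by at most $h^{1/3}|\log h|^C$. In particular, $\Phi^s(Z_l)$ misses $\mathcal N$ for $s\ge0$.

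By mollifying indicator functions, choose $\chi_l$ bounded in $\mathsf S_{1/3}$ and supported in $Z_l$, with $\chi_0=1$ near $\Phi^{T_1}(Z')$ and $\chi_{l+1}=1$ near $\Phi^1(Z_l)$. Egorov's theorem for bounded times [Z, Chapter 11] says that, modulo $O(h^\infty)$, the operator $U(s)\chi_l^wU(-s)$ has a symbol in $\mathsf S_{1/3}$ supported in $\Phi^s(Z_l)$.

This holds uniformly in $l$ and $0\le s\le1$. The transport equations involve only derivatives of $p$ on these supports, which are bounded by (G3). The weight $m$ enters only the remainders, and it is $O(|\log h|^C)$ there. Consequently
$$(1-\chi_{l+1}^w)U(1)\chi_l^w=O(h^\infty),\qquad \chi^wU(s)\chi_l^w=O(h^\infty)\quad(0\le s\le1).$$
Iterate the first estimate $O(|\log h|)$ times, which loses at most a fixed power of $h$. Then apply the second. ∎

## 7. Proof of the corollary

This is a change of basis. Write $S$ in blocks and put
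$$M=S_{11}+iS_{12},\qquad M'=S_{21}+iS_{22},\qquad\Gamma=M'M^{-1}.$$
Symplecticity implies that $\Gamma$ is symmetric and that $M^*M'-M'^*M=2iI$. Hence $|w|^2\le|Mw|\,|M'w|$ for all complex vectors $w$, and
$$\operatorname{Im}\Gamma=(MM^*)^{-1},\qquad-\operatorname{Im}(\Gamma^{-1})=(M'M'^*)^{-1}.$$
By item 1, the matrices $M^{-1}$, $M'^{-1}$, $\partial^\alpha M$ and $\partial^\alpha M'$ are all $O(\sigma_t)$. The bounds on $\Gamma^{\pm1}$ follow by Leibniz's rule.

Let $\mathsf O=(\operatorname{Im}\Gamma)^{1/2}M$ be the unitary polar factor of $M$. The action of a metaplectic operator on a Gaussian gives
$$\mathcal M(S)\big[e^{w\cdot x/\sqrt h}\varphi^0\big]=(\det\mathsf O)^{-1/2}\exp\!\Big(w\cdot\mathsf O^*\tilde x+\tfrac14\,w\cdot(I-\mathsf O^*\overline{\mathsf O})w\Big)\,e_0 .$$
Compare powers of $w$. The families $\mathcal M(S)\varphi^\gamma$ and $e_\gamma$ are related by an invertible change of basis that does not raise the degree. Its coefficients, and those of its inverse, are smooth functions of $\mathsf O$ on the compact double cover of the unitary group.

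The matrix $\mathsf O$ is the upper right block of
$$\operatorname{sgn}\mathbf M=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}(\mathbf M+is)^{-1}ds,\qquad\mathbf M=\begin{pmatrix}0&M\\M^*&0\end{pmatrix}.$$
Differentiating under the integral bounds the $k$-th derivative with respect to $M$ by $C_k\|M^{-1}\|^k$. Thus $\|\partial_y^\alpha\mathsf O\|\le C_\alpha\sigma_t^{2|\alpha|}$.

All derivatives of $S^{-1}\partial_iS$ are $O(\sigma_t^2)$, since the inverse of a symplectic matrix is linear in its entries. So (3) gives
$$\|\partial_y^\alpha\mathcal M(S(y))\varphi^\gamma\|_{L^2_x}\le C\sigma_t^{2|\alpha|}.$$

Change basis in each $\mathcal W_{n+1}u_{n+1}^k$ before the asymptotic summation. Leibniz's rule gives the remaining bounds. If $S$ is constant, so are $\Gamma$ and $\mathsf O$, and no factor $\sigma_t^2$ occurs. ∎

## 8. Why the printed bounds need correction

Take $d_\parallel=1$ and $p=p_c(x,\xi)+\sum_i\nu_iy_i\eta_i$, with $\nu_i\ge4$. Let $p_c=x\xi$ near $0$ and $p_c=|z|^2/2$ near infinity. Interpolating slowly in $\log|z|$, we can arrange $\|\operatorname{Hess}p_c\|\le1.1$.

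For generic $\delta$, the set $K=\{y=\eta=0,\ |p_c|\le2\delta\}$ satisfies the hypotheses of [T, Theorem 1], and $e^t\le\sigma_t\le e^{1.1t}$.

Take $\rho=0$ and $\kappa_{\rm in}=\mathrm{id}$. At the times below, $U(t)\varphi_0$ is, modulo $O(h^\infty)$, the product of real Gaussians of widths $h^{1/2}e^t$ in $x$ and $h^{1/2}e^{\nu_it}$ in $y_i$. Each of the following operators $\mathcal U_{\rm out}$ quantizes a chart adapted to $0$.

**(a) Degree three occurs at first order.** Let $d_\perp=1$, $\nu_1=4$, $t=|\log h|/9$ and $\mathcal U_{\rm out}=e^{ix^3/h}$. The part of $\psi_t$ that is odd in $x$ has norm $\asymp h^{1/6}$. Its leading profile is $\tilde x^3e^{-\tilde x^2/2}$, which is at positive $L^2$ distance from the functions $a\tilde xe^{-b\tilde x^2}$. So terms with $|\gamma|\le1$ cannot achieve the printed error $h\sigma_t^6\le h^{4/15}$.

**(b) Unequal unstable rates matter.** Let $(\nu_1,\nu_2)=(10,4)$, $t=|\log h|/30$ and $\mathcal U_{\rm out}u=u(x,y_1,y_2-xy_1)$. The odd part is $-xy_1\partial_{y_2}u$ to leading order, and has norm $\asymp h^{1/2}e^{7t}$. The term $\gamma=0$ is even, so it cannot achieve the printed error $h^{1/2}\sigma_t^3\le h^{1/2}e^{3.3t}$.

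**(c) Derivative bounds depend on the chart.** Take the parameters of (a). Let $\mathcal U_{\rm out}$ be multiplication by $e^{ix^2y^2/2h}$, followed by the Fourier transform in $x$. Then $\psi_t=\tilde u_0e_0+O(h^\infty)$, where $|\tilde u_0|$ is a Gaussian of width $\ell(t)=h^{1/18}$ and
$$\Gamma=-(y^2+ie^{-2t})^{-1},\qquad\arg\tilde u_0=\text{const}-\tfrac12\arg(y^2+ie^{-2t}).$$
On $0\le y\le e^{-t}=h^{1/9}$ the state has norm $\asymp h^{1/36}$, far above the printed error $h^{1/2}\sigma_t^3\le h^{2/15}$. Any admissible leading term must therefore reproduce $\Gamma$ and $\tilde u_0$, with relative error $o(1)$, on most of this interval.

Across the interval, $\Gamma$ changes by $\asymp e^{2t}$ and $\arg\tilde u_0$ changes by $\pi/8$. Hence $\sup|\Gamma'|\ge ce^{3t}\gg|\log h|\sigma_t^2$. Likewise, one derivative of $\tilde u_0$ costs at least $ch^{-1/9}$, whereas the printed cost is essentially $h^{-1/18}$.
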